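\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{An exchange argument for cyclic relative difference families with block size four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao, Zhao, Chang, Feng, Wang and Zhang determined when a $(gh,h,4,1)$ cyclic difference family exists for $h\in\{2,3,6\}$, using $738$ parametric base blocks found by computer. We give a short proof of their theorem for all sufficiently large $g$, with no computer search and no division into congruence classes. The proof applies to every $h$, with a bound on $g$ independent of $h$. It combines two general matching theorems with a reflection that changes only one pair of opposite differences of a base block. The same reflection settles $h=6$ for every $g\geq 7$ coprime to $6$. We do not recover the theorem at full strength: finitely many orders, below a bound that we do not compute, are not covered.
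\end{abstract}

\section{Introduction}

We write $\Z_v$ for the group of integers modulo $v$. For a family $\F$ of subsets of $\Z_v$, called \emph{base blocks}, let $\Delta\F$ be the multiset of all differences $f-f'$, where $f$ and $f'$ are distinct elements of a common base block. A \emph{$(gh,h,k,1)$ cyclic difference family} (briefly CDF) is a family $\F$ of $k$-subsets of $\Z_{gh}$ for which $\Delta\F$ consists of the elements outside the subgroup of order $h$, each taken once. A base block of size four has twelve differences, so a $(gh,h,4,1)$-CDF can exist only when $gh\equiv h\pmod{12}$.

The study of block size three goes back to Peltesohn \cite{Peltesohn}. For block size four, the classical constructions, such as that of Moore \cite{Moore}, restrict the prime factors of $g$. Zhang, Feng and Wang \cite{zfw} removed these restrictions for $h\in\{1,4\}$, and their method led to the following theorem.

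\begin{Theorem}\label{thm:known}{\rm\cite{zzc}}
Let $h\in\{2,3,6\}$. A $(gh,h,4,1)$-CDF exists precisely when $g\geq4$, $gh\equiv h\pmod{12}$, and $(g,h)$ is neither $(9,3)$ nor $(5,6)$.
\end{Theorem}

The proof in \cite{zzc} takes most base blocks from six linear families. It completes them in $36$ separate cases, each with a list of $18$ to $23$ blocks found by computer. Liu, Feng, Wang and Zhang \cite{lfwz} explained the linear families by means of layered difference families. They also settled the existence of perfect difference families with block size four, which implies the case $h=2$ apart from two small orders. Their method still needs sporadic blocks for the completion, as does the recent treatment of $h\in\{8,12,16,18,24,36\}$ by Zhang, Zhou and Chang \cite{further}.

Our aim is to show that for large orders neither the linear families nor the sporadic blocks are needed. Even the subgroup can be replaced by an arbitrary small symmetric set.

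\begin{Theorem}\label{thm:leave}
There is a constant $v_0$ with the following property. Let $v\geq v_0$, and let $L\subseteq\Z_v$ satisfy
$$0\in L=-L,\qquad |L|\equiv v\pmod{12},\qquad |L|\leq v/400.$$
Then there is a family $\F$ of $4$-subsets of $\Z_v$ with $\Delta\F=\Z_v\setminus L$.
\end{Theorem}

Taking $v=gh$, $L=g\Z_{gh}$ and $g_0=\max\{400,v_0\}$ gives the first part of our main result.

\begin{Theorem}\label{thm:main}
\begin{enumerate}
\item[$(1)$] There is a constant $g_0$ such that, for all $g\geq g_0$ and $h\geq1$, a $(gh,h,4,1)$-CDF exists if and only if $gh\equiv h\pmod{12}$.
\item[$(2)$] A $(6g,6,4,1)$-CDF exists for every $g\geq7$ with $\gcd(g,6)=1$.
\end{enumerate}
\end{Theorem}

\textbf{This falls short of a complete new proof of Theorem \ref{thm:known}.} It covers all but finitely many of the pairs $(g,h)$ in that theorem, but we have no numerical value for $g_0$, and for $g<g_0$ we prove only part (2).

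Sections \ref{sec:exchange}--\ref{sec:absorb} contain the proof of Theorem \ref{thm:leave}, which uses no earlier result on difference families. It follows the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}; for related approximate results on packings invariant under a group, see Chee \cite{Chee}. Theorem \ref{thm:main}(2) is proved in Section \ref{sec:six}. Section \ref{sec:app} records applications, and Section \ref{sec:end} discusses what remains.

\section{Existence of $(gh,h,4,1)$-cyclic difference families}

We quote two general results on matchings. The first is a special case of Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{Theorem}\label{thm:Kahn}{\rm\cite{Kahn}}
For every integer $k\geq2$ and every $\delta>0$ there is an $\alpha>0$ such that the following holds. Suppose that the edges of a $k$-uniform hypergraph on $n$ vertices have nonnegative weights, that the edges through any vertex have total weight $1$, and that the edges through any two distinct vertices have total weight at most $\alpha$. Then some matching covers all but at most $\delta n$ vertices.
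\end{Theorem}

The second is due to Montgomery, who proved it for $q=m$. The other cases follow by deleting vertices of $Z$; see also \cite[Lemma 2.3]{np}.

\begin{Theorem}\label{thm:template}{\rm\cite{Montgomery}}
Let $m$ be sufficiently large and let $0\leq q\leq m$. There is a bipartite graph of maximum degree at most $100$ with vertex classes $X$ and $Y\cup Z$, where $X,Y,Z$ are disjoint sets of sizes $3m,2m,m+q$, such that for every $m$-subset $Z'$ of $Z$ there is a perfect matching between $X$ and $Y\cup Z'$.
\end{Theorem}

\subsection{Exchanging one difference}\label{sec:exchange}

Put $V=\{1,2,\ldots,\lfloor(v-1)/2\rfloor\}$. For $d\in\Z_v$, let $\|d\|$ be the integer in $[0,v/2]$ congruent to $d$ or $-d$. The \emph{defect} of a set $W\subseteq V$ is
$$\ell(W)=v-2|W|,$$
which is the number of $d\in\Z_v$ with $\|d\|\notin W$. The \emph{list} of a triple $(a,b,c)\in\Z_v^3$ is
$$\|a\|,\ \|b\|,\ \|c\|,\ \|a-b\|,\ \|a-c\|,\ \|b-c\|.$$
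If these are six distinct elements of $V$, we call the set $T$ that they form a \emph{tile}. The base block $\{0,a,b,c\}$ then has each element of $\pm T$ as a difference exactly once. A subset of $V$ is \emph{tileable} if it can be partitioned into tiles. Thus a tileable set $W$ gives a family $\F$ with $\Delta\F=\pm W$.

Everything below rests on one observation. In a block $\{P,Q,R,S\}$, replace $P$ by its reflection $Q+R-P$. Up to sign, the differences from this point to $Q$ and to $R$ are merely interchanged, so only the pair $\pm(P-S)$ changes. The next lemma shows that the old and the new difference can be prescribed, with one parameter still free.

For distinct $x,y\in V$ and $c\in\Z_v$, put
$$R(x,y,c)=\{\|c\|,\ \|c+x\|,\ \|c+y\|,\ \|c+x+y\|,\ \|2c+x+y\|\}.$$
Let $C_W(x,y)$ be the set of those $c$ for which these five numbers are distinct and lie in $W\setminus\{x,y\}$. Both definitions are symmetric in $x$ and $y$.

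\begin{Lemma}\label{lem:exchange}
Let $W\subseteq V$, and let $x,y\in V$ be distinct. For every $c\in C_W(x,y)$, both $R(x,y,c)\cup\{x\}$ and $R(x,y,c)\cup\{y\}$ are tiles. Moreover,
$$|C_W(x,y)|\geq v-6\ell(W)-84.$$
\end{Lemma}

\begin{proof}
Up to sign, the differences of $\{0,\ c,\ c+x,\ 2c+x+y\}$ are
$$c,\quad c+x,\quad 2c+x+y,\quad x,\quad c+x+y,\quad c+y.$$
This gives the first tile, and interchanging $x$ and $y$ gives the second.

At most $\ell(W)+4$ elements $d\in\Z_v$ have $\|d\|\notin W\setminus\{x,y\}$. Four of the five expressions defining $R(x,y,c)$ are bijective functions of $c$, and the fifth is at most two-to-one. Hence at most $6(\ell(W)+4)$ values of $c$ put one of the five numbers outside $W\setminus\{x,y\}$.

Two of the five numbers coincide only if the sum or the difference of the corresponding expressions is zero. This gives $20$ equations $\lambda c=\mu$ with $\lambda\in\{0,1,2,3\}$. If $\lambda=0$, then $\mu\in\pm\{x,y,x+y,x-y\}$, which is nonzero in $\Z_v$ because $x\neq y$ and $0<x,y<v/2$. So each equation has at most three solutions, and at most $60$ further values of $c$ are excluded.
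\end{proof}

\subsection{Covering almost all differences}\label{sec:almost}

Fix $W\subseteq V$. Call a triple \emph{good} if its list consists of six distinct elements of $W$. For $x\in W$, let $d(x)$ be the number of good triples whose list contains $x$.

\begin{Lemma}\label{lem:count}
Any two distinct elements of $W$ occur together in the lists of at most $120v$ triples. For every $x\in W$,
$$12v\bigl(v-5\ell(W)-50\bigr)\leq d(x)\leq 12v^2.$$
\end{Lemma}

\begin{proof}
Regard the six forms $a,b,c,a-b,a-c,b-c$ as the edges of $K_4$. The three forms on a spanning tree take any prescribed values on exactly one triple. Any two edges lie in a spanning tree, so two distinct forms take prescribed values on exactly $v$ triples. There are $30$ ordered pairs of forms and four choices of signs, which proves the first assertion.

Now choose a form $f$ and one of the values $x,-x$ for it. Each of these $12$ choices gives $v^2$ triples, and a good triple whose list contains $x$ arises from exactly one choice. Among the $v^2$ triples, at most $5(\ell(W)+2)v$ have $\|f'\|\notin W\setminus\{x\}$ for some other form $f'$. Any remaining triple that is not good satisfies one of the $20$ equations $f'=\pm f''$ between the other five forms. If $f,f',f''$ form a spanning tree, such an equation has $v$ solutions. Otherwise they form a triangle, and the equation reduces to $x=0$ or $2f'=\pm x$, with a determined sign; it then has at most $2v$ solutions. So at most $(5\ell(W)+50)v$ of the $v^2$ triples are not good.
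\end{proof}

The numbers $d(x)$ are therefore roughly equal. We use the exchange to make them exactly equal. Correcting weights by local gadgets is a familiar device for fractional decompositions; see \cite{bklmo}.

\begin{Lemma}\label{lem:almost}
Let $\delta>0$, and let $v$ be sufficiently large in terms of $\delta$. If $\ell(W)\leq v/200$, then $W$ has a tileable subset that misses at most $\delta v$ elements of $W$.
\end{Lemma}

\begin{proof}
Start with weight $1$ on every good triple. For each ordered pair $(x,y)$ of distinct elements of $W$ and each $c\in C_W(x,y)$, add
\begin{equation}\label{eq:correction}
\frac{d(y)-d(x)}{|W|\,|C_W(x,y)|}
\end{equation}
to the weight of the good triple $(c,\ c+x,\ 2c+x+y)$, whose list is $R(x,y,c)\cup\{x\}$. This triple determines $c$, $x$ and $y$, so no weight is changed twice. By Lemma \ref{lem:count}, the numerator of \eqref{eq:correction} has absolute value at most $0.31v^2$. By Lemma \ref{lem:exchange}, the denominator is at least $0.49v\cdot0.96v>0.47v^2$. Hence all weights lie in $[0,2]$.

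Fix $u\in W$, and sum the weights of the triples whose lists contain $u$. If $u\in R(x,y,c)$, the corrections belonging to $(x,y,c)$ and $(y,x,c)$ both occur in this sum, and they cancel. Only the corrections with $x=u$ remain. The sum is therefore
$$d(u)+\sum_{y\in W\setminus\{u\}}\frac{d(y)-d(u)}{|W|}=\frac1{|W|}\sum_{y\in W}d(y)=:D.$$
This number does not depend on $u$, and $D\geq11v^2$ by Lemma \ref{lem:count}.

Give each tile in $W$ the total weight of the triples that produce it, divided by $D$. The tiles through one element now have total weight $1$. Those through two distinct elements have total weight at most $2\cdot120v/D<22/v$. Theorem \ref{thm:Kahn} with $k=6$ completes the proof.
\end{proof}

\subsection{Absorbing the remaining differences}\label{sec:absorb}

Six exchanges turn an arbitrary $6$-set into a tile. This is the usual way to build an absorber from exchanges; compare \cite{lm}.

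\begin{Lemma}\label{lem:local}
Let $v$ be sufficiently large and let $\ell(W)\leq v/200$. For every $6$-subset $S$ of $V\setminus W$ there is a $36$-subset $A$ of $W$ such that both $A$ and $A\cup S$ are tileable.
\end{Lemma}

\begin{proof}
Write $S=\{x_1,\ldots,x_6\}$. By Lemma \ref{lem:count}, $W$ contains a tile $T=\{y_1,\ldots,y_6\}$. Apply Lemma \ref{lem:exchange} six times, each time to the unused part of $W\setminus T$, which has defect at most $v/200+72$. We obtain pairwise disjoint $5$-sets $R_1,\ldots,R_6\subseteq W\setminus T$ such that $R_i\cup\{x_i\}$ and $R_i\cup\{y_i\}$ are tiles. Put $A=T\cup R_1\cup\cdots\cup R_6$. The tiles $R_i\cup\{y_i\}$ partition $A$. The tiles $R_i\cup\{x_i\}$, together with $T$, partition $A\cup S$.
\end{proof}

The next step is the argument of Nenadov and Pehova \cite[Lemma 2.2]{np}, which builds on Montgomery's ideas. Their lemma is stated for graphs, so we give the proof in our setting.

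\begin{Lemma}\label{lem:global}
There is a constant $\delta>0$ such that the following holds for all sufficiently large $v$. If $\ell(W)\leq v/400$, then $W$ has a subset $A$ with $|A|\leq v/800$ such that $A\cup U$ is tileable whenever
$$U\subseteq W\setminus A,\qquad |U|\leq\delta v,\qquad |A|+|U|\equiv0\pmod 6.$$
\end{Lemma}

\begin{proof}
Put $p=10^{-7}$, $q=\lfloor p^5v/400\rfloor$ and $\delta=p^5/3000$.

For each $u\in W$ there is a family $\R_u$ of at least $v/100$ pairwise disjoint $5$-subsets $R$ of $W$ such that $R\cup\{u\}$ is a tile. Indeed, while fewer than $v/100$ sets have been chosen, the unused part of $W$ has defect at most $v/400+v/10$, and Lemma \ref{lem:exchange} supplies another set.

Choose $Z\subseteq W$ by including each element independently with probability $p$. The number of members of $\R_u$ contained in $Z$ is binomial with mean at least $p^5v/100\geq4q$. By Chernoff's inequality and a union bound over $u$, we can fix $Z$ so that $pv/4\leq|Z|\leq pv$ and
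\begin{equation}\label{eq:reserve}
\text{for every $u\in W$, at least $2q$ members of $\R_u$ are contained in $Z$.}
\end{equation}
Put $m=|Z|-q$. Then $q\leq m\leq pv$.

In $W\setminus Z$, choose a set $Y$ of size $2m$ and a family $X$ of $3m$ sets of size five, all pairwise disjoint. Place the bipartite graph of Theorem \ref{thm:template} on $X$ and $Y\cup Z$. It has at most $300m$ edges. An edge $e$ joining $P\in X$ to $z\in Y\cup Z$ determines the $6$-set $S_e=P\cup\{z\}$. For each edge in turn, use Lemma \ref{lem:local} to choose a $36$-set $A_e$ of unused elements of $W$ such that $A_e$ and $A_e\cup S_e$ are tileable. In total we use at most
$$15m+2m+2m+36\cdot300m=10819m\leq v/800$$
elements. So the unused part of $W$ always has defect at most $v/200$, as Lemma \ref{lem:local} requires. Let $A$ be the union of $Y$, $Z$, the members of $X$ and all the sets $A_e$. Then $|A|\equiv18m+q\equiv q\pmod6$.

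Let $U$ be as in the statement. Since $5|U|\leq q$ and $q+|U|\equiv0\pmod6$, we have $q-5|U|=6r$ for an integer $r\geq0$. For each $u\in U$ in turn, take a tile $R\cup\{u\}$, where $R\in\R_u$ consists of uncovered elements of $Z$. Then, $r$ times, pick an uncovered $z\in Z$ and take a tile $R\cup\{z\}$ in the same way. These choices are possible by \eqref{eq:reserve}: at most $q$ elements of $Z$ are ever covered, and they meet at most $q$ members of any one family.

We have now covered $U$ and exactly $q$ elements of $Z$. Let $Z'$ consist of the other $m$ elements, and let $M$ be a perfect matching between $X$ and $Y\cup Z'$. The uncovered part of $A\cup U$ is the disjoint union of the sets $A_e\cup S_e$ for $e\in M$ and the sets $A_e$ for $e\notin M$. Each of these is tileable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leave}]
If $v$ is even, then so is $|L|$, and $0\in L=-L$ forces $v/2\in L$. Hence, for either parity of $v$, we have $\Z_v\setminus L=\pm W$ for a set $W\subseteq V$. This set has $\ell(W)=|L|\leq v/400$ and $|W|\equiv0\pmod6$.

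Take $\delta$ and $A$ from Lemma \ref{lem:global}. Since $\ell(W\setminus A)\leq v/200$, Lemma \ref{lem:almost} partitions $W\setminus A$ into tiles and a set $U$ with $|U|\leq\delta v$. Now $|A|+|U|\equiv|W|\equiv0\pmod6$, so $A\cup U$ is tileable. Therefore $W$ is tileable.
\end{proof}

\subsection{The case $h=6$ with $g$ coprime to $6$}\label{sec:six}

A \emph{skew starter} in $\Z_w$ is a partition of $\Z_w\setminus\{0\}$ into pairs $\{x,y\}$ such that the elements $\pm(x-y)$ cover $\Z_w\setminus\{0\}$ exactly once, and so do the elements $\pm(x+y)$.

\begin{Lemma}\label{lem:skew}{\rm\cite[Theorem 1.2]{cgz}}
If $w>1$ and $\gcd(w,150)\in\{1,25\}$, then $\Z_w$ has a skew starter.
\end{Lemma}

Skew starters for the other orders $w\geq7$ coprime to $6$ were recently constructed by Huang, Wang, Feng and Liu \cite{hwfl} with the help of several tables. For difference families, four reflections and two extra blocks suffice instead.

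\begin{proof}[Proof of Theorem \ref{thm:main}$(2)$]
If $\gcd(g,150)\in\{1,25\}$, we use the known construction from a skew starter in $\Z_g$ (cf.\ \cite{cgz}). For each pair $\{x,y\}$, take the block $\{(0,0),(1,x),(1,y),(3,x+y)\}$ in $\Z_6\times\Z_g\cong\Z_{6g}$. Up to sign, its differences are
$$(1,x),\quad(1,y),\quad(2,x),\quad(2,y),\quad(0,y-x),\quad(3,x+y).$$
So these blocks cover each element outside $\Z_6\times\{0\}$ exactly once.

Otherwise $g=5w$ with $w>1$ and $\gcd(w,30)=1$. We work in $\Z_6\times\Z_5\times\Z_w\cong\Z_{6g}$. Take a skew starter in $\Z_w$, and order each pair arbitrarily. For each pair $(x,y)$ and each $j\in\Z_5$, form the block $\{0,P,Q,R\}$ with
$$P=(1,j,x),\qquad Q=(1,2j,y),\qquad R=(3,4j,x+y).$$
The middle coordinate of each difference runs through $\Z_5$ as $j$ does. Hence these blocks cover each element with nonzero last coordinate exactly once, and cover nothing else. Note that $R-P-Q=(1,j,0)$. We alter four blocks.
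\begin{itemize}
\item For the pair with $x+y=\pm1$ and for $j=\pm1$, replace $0$ by $P+Q$. This exchanges the differences $\pm R$ for $\pm(1,j,0)$.
\item For the pair with $y-x=\pm1$ and for $j=\pm2$, replace $P$ by $R-P$. This exchanges the differences $\pm(Q-P)$ for $\pm(1,j,0)$.
\end{itemize}
Outside $\Z_6\times\{0\}\times\{0\}$, the uncovered elements are now $(3,\pm1,\pm1)$ and $(0,\pm2,\pm1)$, with all choices of signs, together with the elements $(i,j,0)$ with $i\in\{0,2,3,4\}$ and $j\neq0$. These $24$ elements are exactly the differences of the two blocks
$$\{(0,0,0),(3,1,0),(0,2,1),(3,4,1)\},\qquad \{(0,1,0),(0,4,0),(2,2,0),(2,3,0)\},$$
the second of which is Moore's $(15,3,4,1)$-CDF \cite{Moore}. Adding them completes the family.
\end{proof}

\section{Applications}\label{sec:app}

Theorem \ref{thm:leave} gives the following for large orders. The definitions, and the standard translations used in the proof, can be found in \cite[Section 3]{zzc}.

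\begin{Theorem}
\begin{enumerate}
\item[$(1)$] A strictly cyclic $4$-GDD of type $h^g$ exists whenever $g\geq g_0$ and $gh\equiv h\pmod{12}$.
\item[$(2)$] A $1$-rotational S$(2,4,v)$ exists for every sufficiently large $v\equiv4\pmod{12}$.
\item[$(3)$] A $(v,4,1)$ optical orthogonal code with $\lfloor(v-1)/12\rfloor$ codewords exists for every sufficiently large $v$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1), take all translates of the base blocks of a $(gh,h,4,1)$-CDF, with the cosets of $g\Z_{gh}$ as groups. For (2), do this with $h=3$ and $g=(v-1)/3$, and extend each group to a block by one common new point. For (3), apply Theorem \ref{thm:leave} to any symmetric set $L$ containing $0$ with $1\leq|L|\leq12$ and $|L|\equiv v\pmod{12}$. The base blocks are the supports of the codewords.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For large $g$, Lemma \ref{lem:exchange} replaces all the tables in the proof of Theorem \ref{thm:known}. It both equalizes the weights in Lemma \ref{lem:almost} and builds the absorbers in Lemma \ref{lem:local}. Since the argument does not depend on $h$, it also shows that none of the possible exceptions listed in \cite[Theorem 2.1]{zzc} is a true exception once $g\geq g_0$. These include, for example, the families with $h\in\{9,27\}$ and with $h\equiv0\pmod{24}$.

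The cost is the constant $g_0$. Any value extracted from our proof would be far too large for the smaller orders to be checked one by one. For those orders, apart from the ones in Theorem \ref{thm:main}(2), Theorem \ref{thm:known} still rests on the constructions and nonexistence results given or cited in \cite{zzc}. Section \ref{sec:six} shows that reflections can also complete algebraic constructions of small order. We do not know whether they lead to a proof without tables in all the remaining cases.

\begin{thebibliography}{99}

\bibitem{bklmo} B. Barber, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, Fractional clique decompositions of dense graphs and hypergraphs, J. Combin. Theory Ser. B, 127 (2017), 148--186.

\bibitem{Chee} Y.M. Chee, A $G$-invariant Erd\H{o}s--Hanani theorem with applications to optical orthogonal and constant-weight codes, arXiv:2610.10973.

\bibitem{cgz} K. Chen, G. Ge and L. Zhu, Starters and related codes, J. Statist. Plann. Inference, 86 (2000), 379--395.

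\bibitem{hwfl} Z. Huang, X. Wang, T. Feng and H. Liu, Existence of skew starters in cyclic groups, arXiv:2612.48446.

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms, 8 (1996), 149--157.

\bibitem{lfwz} H. Liu, T. Feng, X. Wang and M. Zhang, Perfect difference families, perfect systems of difference sets and their applications, arXiv:2510.20446.

\bibitem{lm} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, Graphs Combin., 31 (2015), 679--712.

\bibitem{Montgomery} R. Montgomery, Spanning trees in random graphs, Adv. Math., 356 (2019), 106793.

\bibitem{Moore} E.H. Moore, Tactical memoranda I--III, Amer. J. Math., 18 (1896), 264--303.

\bibitem{np} R. Nenadov and Y. Pehova, On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem, SIAM J. Discrete Math., 34 (2020), 1001--1010; arXiv:1806.03530.

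\bibitem{Peltesohn} R. Peltesohn, Eine L\"osung der beiden Heffterschen Differenzenprobleme, Compositio Math., 6 (1939), 251--257.

\bibitem{rrs} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, J. Combin. Theory Ser. A, 116 (2009), 613--636.

\bibitem{zfw} M. Zhang, T. Feng and X. Wang, The existence of cyclic $(v,4,1)$-designs, Des. Codes Cryptogr., 90 (2022), 1611--1628.

\bibitem{further} Z. Zhang, J. Zhou and Y. Chang, Further results on cyclic relative difference families with block size four, arXiv:2612.24483.

\bibitem{zzc} C. Zhao, B. Zhao, Y. Chang, T. Feng, X. Wang and M. Zhang, Cyclic relative difference families with block size four and their applications, arXiv:2306.11997.

\end{thebibliography}

\end{document}
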